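\documentclass[onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{construction}{Construction}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Enc}{\mathsf{Enc}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bc}{\boldsymbol{c}}

\begin{document}
\title{Function-Correcting Codes with Constant Redundancy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A function-correcting code protects one attribute of a $k$-bit message against $t$ worst-case errors. For a linear attribute of rank $m$, systematic encoders and linear encoders both need $t\log(m/t)$ redundant bits. We show that unrestricted encoders can avoid the logarithm, and that the gain can be realized algorithmically. We determine the optimal redundancy of every balanced function with $2^m$ values up to an absolute constant factor, for all $m,t\le k$. For fixed $t$ and $\eta>0$, we construct codes with polynomial-time encoding and decoding in which a \emph{single} redundant bit protects $k/(\log k)^\eta$ message bits. Any fixed fraction of the message smaller than one is protected with $O(t)$ redundant bits in time $k^{O(\log\log k)}$, and with $O(t(\log k)^\eta)$ redundant bits in polynomial time.
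\end{abstract}

\section{Introduction}\label{sec:intro}
Protecting a $k$-bit message against a fixed number $t$ of errors costs about $t\log k$ redundant bits, because the decoder has to learn where the errors are. Lenz, Bitar, Wachter-Zeh and Yaakobi \cite{lenz} asked how much of this cost remains when only an attribute $f(\bu)$ of the message $\bu$ must survive, and called the resulting codes \emph{function-correcting codes} (FCCs). They found several functions for which the redundancy does not grow with $k$. Their encoders are systematic, and for such encoders this saving is tied to the structure of $f$. If the attribute is simply the first half of the message, the cost is again about $t\log k$.

We require only that the encoder is injective, so that the whole message can be read when no error occurs. The redundancy then drops to $O(t)$ for \emph{every} function with at most $2^{0.99k}$ values. The reason is that the codewords of one function value can fill a large cloud, and a decoder can identify the cloud without locating a single error.

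The main difficulty is algorithmic. Exponentially many well-separated clouds have to cover a constant fraction of the Hamming space, and the decoder must find the right one. Working with short blocks does not help directly. Many blocks then lie next to a decision boundary, and identifying those that have crossed it costs $t\log k$ bits again. Our decoder keeps a list of candidates for each block and merges the lists along a binary tree. Each merged list is thinned pseudorandomly, and the thinning is so gradual that an error changes the final scores very little. Only one hard decision is made, at the root.

\emph{Application:} Suppose that a stored record consists of critical data and of data that tolerates corruption. The usual solution encodes the critical part with a BCH code. Our results show that the tolerant part can supply almost all of this protection while still carrying its own information.

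\emph{Related works:} Protecting some of the message bits is the unequal error protection problem of Masnick and Wolf \cite{masnick}. Clouds of codewords go back to superposition coding \cite{coverbc}. Bassalygo \emph{et al.}\ \cite{bassalygo} bounded the rates of codes with two protection levels, and concatenated constructions were given in \cite{zinoviev}. Our concern is the number of redundant bits, including the range in which the rate tends to one.

Non-systematic FCCs were studied recently. Ho \cite{ho} proved that a linear encoder for a linear function of rank $m$ needs exactly the redundancy of the best linear error-correcting code of dimension $m$. Closest to this paper is the work of Rajput, Jagatti and Rajan \cite{rajput}. They settle the case of two-valued functions by means of Harper's theorem \cite{harper66} and show that one redundant bit suffices for large $k$. We obtain the same redundancy for functions with exponentially many values.

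Several of our tools are borrowed. Like that of \cite{rajput}, our converse is isoperimetric, and Lemma~\ref{lem:grow} uses the ball-growing method of Awerbuch \cite{awerbuch}. Selecting a center by a race with shared randomness is a known way to partition a space \cite{korw,mpx}. Error-resilient partitions and their computational aspects are discussed in \cite{dunkelman,hopkins}. Our thinning rule is a smoothed form of priority sampling \cite{dlt}, arranged on a tree as in divide-and-conquer particle methods \cite{lindsten}. The random shifts in Lemma~\ref{lem:index} follow Lautemann \cite{lautemann}.

\emph{Contributions:} The main result is a code construction (Theorem~\ref{thm:main} and Corollary~\ref{cor:fast}). To our knowledge, it gives the first polynomial-time codes that protect a constant fraction of the message with $o(t\log k)$ redundant bits for fixed $t$. The guarantees hold for all messages and all error patterns, with no secret key. Randomness is used only to choose the code. Together with the bounds of Section~\ref{sec:generic}, the construction shows that a balanced function with $2^m$ values has optimal redundancy
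$$ \Theta\left(1+t\Big(\sqrt{\tfrac mk}+\tfrac tk\Big)\log\frac{4k}{k-m+t}\right) $$
for all $1\le m,t\le k$ (Theorem~\ref{thm:order}). Table~\ref{tab} lists some consequences.

\emph{Organization:} Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:generic} reduces arbitrary functions to projections and proves converse and existential bounds. Section~\ref{sec:stable} develops the tree of lists, and Section~\ref{sec:linear} turns it into a code. Section~\ref{sec:balanced} determines the optimal redundancy, and Section~\ref{sec:conclusion} states what remains open.

\section{Preliminaries}\label{sec:prelim}
\begin{table}[t]
\centering
\caption{Redundancy for large $k$. Here $\mu\in(0,1)$ and $\eta>0$ are fixed, and $t$ is fixed in the first two rows. Entries marked $*$ omit lower order terms and also apply to linear encoders.}\label{tab}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lcccc}\toprule
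Function & Systematic & Optimal & Time $k^{O(\log\log k)}$ & Polynomial time\\ \midrule
Linear, rank $\mu k$ & $t\log k\ ^*$ & $\Theta(t)$ & $O(t)$ & $O(t(\log k)^\eta)$\\
Linear, rank $k/(\log k)^\eta$ & $t\log k\ ^*$ & $1$ & $1$ & $1$\\
Hamming weight, $t\le\sqrt k/\log k$ & $\ge 2t$ & $\le2$ & $\le 2$ & $\le2$\\ \bottomrule
\end{tabular}
\end{table}

We write $d$ for the Hamming distance, $\log$ for the binary logarithm and $[K]=\{1,\dots,K\}$. For $A\subseteq\Z_2^n$, the set $N_j(A)$ consists of all words within distance $j$ of $A$. The \emph{classes} of a function are the preimages of its values, and the function is \emph{balanced} if all classes have equal size.

\begin{defn}
Let $f$ be a function on $\Z_2^k$. An FCC for $f$ with redundancy $r$ is an injective map $\Enc:\Z_2^k\to\Z_2^{k+r}$ such that $d(\Enc(\bu),\Enc(\bu'))\ge2t+1$ whenever $f(\bu)\ne f(\bu')$. The least possible $r$ is denoted by $r^*_f(k,t)$. When $f$ is the projection onto the first $m$ bits, we write $r(k,m,t)$.
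\end{defn}

The distance condition holds if and only if some decoder recovers $f(\bu)$ from every word within distance $t$ of $\Enc(\bu)$. Relabeling the messages shows that $r_f^*(k,t)=r(k,m,t)$ for every balanced function with $2^m$ values. For a linear function of rank $m$, the relabeling is a change of basis and takes polynomial time. The code length is always $n=k+r$.

The benchmark is as follows. If $f$ is linear of rank $m$, it is injective on the messages supported on some $m$ coordinates. On these messages a systematic FCC is a $t$-error-correcting code of length $m+r$, so $r\ge t\log(m/t)$ by the Hamming bound. The same inequality holds for linear encoders by \cite[Thm.~4.4]{ho}. Moreover, a systematic FCC has $r\ge2t$ for every non-constant $f$ \cite[Cor.~1]{lenz}.

\section{Generic Functions}\label{sec:generic}
We first show that projections govern all functions.

\begin{lemma}\label{lem:reduce}
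Let $1\le m\le k$. If $f$ has at most $2^m$ values, then
$$r_f^*(k,t)\le r(k+1,m+1,t)+1.$$
If all classes of $f$ have size at most $2^{k-m}$, then $r_f^*(k,t)\ge r(k-1,m-1,t)-1$.
\end{lemma}
\begin{proof}
Cut each class into pieces of size $2^{k-m}$ and at most one smaller piece. There are at most $2^{m+1}$ pieces. A message is described by the index of its piece and its position in the piece. This takes $k+1$ bits, of which the first $m+1$ determine $f$, and the first bound follows.

For the second bound, merge classes greedily into bins of size at least $2^{k-m}$ and less than $2^{k-m+1}$. At least $2^{m-1}$ bins arise. Keeping $2^{k-m}$ codewords from each of $2^{m-1}$ bins gives a code for the projection of $k-1$ bits onto $m-1$ bits.
\end{proof}

For $1\le m,t\le k$, define
$$ \Psi(k,m,t)\triangleq t\Big(\sqrt{\tfrac mk}+\tfrac tk\Big)\log\frac{4k}{k-m+t}. $$

\subsection{Redundancy Lower Bounds}
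We use two isoperimetric inequalities for nonempty $A\subseteq\Z_2^n$. First, there is an absolute constant $c\in(0,1]$ such that
\begin{equation}\label{eq:tal}
|N_1(A)|\ge|A|\big(1+c\sqrt{\mu/n}\big)\qquad\text{if } |A|=2^{n-\mu},\ \mu\ge1.
\end{equation}
This is Talagrand's inequality \cite[Thm.~1.1]{talagrand}, applied to the complement of $A$ with all boundary degrees bounded by $n$. Second, a set $B$ spans at most $\frac12|B|\log|B|$ edges of the cube \cite{harper64}. At least $n|A|/2$ edges touch $A$, so
\begin{equation}\label{eq:edge}
|N_1(A)|\log|N_1(A)|\ge n|A|.
\end{equation}

\begin{lemma}\label{lem:lower}
For all $1\le m,t\le k$, we have $r(k,m,t)=\Omega(1+\Psi(k,m,t))$.
\end{lemma}
\begin{proof}
The $2^m$ encoded classes have disjoint $t$-neighborhoods. Hence one of them, $A$, satisfies $|N_t(A)|\le2^{n-m}=2^r|A|$. In particular $r\ge1$. Since $\Psi=O(k)$, we may assume $r\le k$, so that $n\le 2k$.

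Put $\mu_j=n-\log|N_j(A)|$. Then $\mu_0=m+r$ and $\mu_t\ge m$. For $j<t$, inequality \eqref{eq:tal} gives $\mu_j-\mu_{j+1}\ge c\sqrt{\mu_j/n}$, and therefore $\sqrt{\mu_j}-\sqrt{\mu_{j+1}}\ge c/(2\sqrt n)$. Summing gives $\sqrt{m+r}\ge\sqrt m+ct/(2\sqrt n)$, and so
$$ r=\Omega\big(t\sqrt{m/k}+t^2/k\big). $$
By \eqref{eq:edge}, each of the $t$ steps also multiplies $|N_j(A)|$ by at least $k/(k-m+r)$. Thus $2^{r/t}\ge k/(k-m+r)$. As $k-m+r\le(k-m+t)2^{r/t}$, we obtain
$$ r\ge\frac t2\log\frac{k}{k-m+t}. $$
The two bounds imply the lemma, because $\sqrt{m/k}+t/k\le2$.
\end{proof}

\subsection{Existential Bounds}
The next bound is of the right order when $m+t=\Omega(k)$. It comes with no efficient algorithm.

\begin{lemma}\label{lem:grow}
For all $1\le m,t\le k$, we have $r(k,m,t)=O\big(t\log\frac{4k}{k-m+t}\big)$. The same redundancy suffices against any $t$ insertions, deletions and substitutions.
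\end{lemma}
\begin{proof}
Let $d_L(\bx,\by)$ be $n$ minus the length of a longest common subsequence of $\bx,\by\in\Z_2^n$. This is a metric, and two words that can be confused after $t$ edits satisfy $d_L\le2t$. Put $\theta=9n/(k-m+t)>1$. Choosing the deleted positions, the inserted positions and the inserted bits shows that a ball of radius $R$ has size at most
$$ \sum_{i\le R}\binom ni\cdot\sum_{i\le R}\binom ni2^i\le\theta^{2R}(1+1/\theta)^n(1+2/\theta)^n\le\theta^{2R}e^{3n/\theta}. $$
Start with all of $\Z_2^n$ and repeat the following step. Pick a remaining word, let $B_j$ be the set of remaining words within $d_L$-distance $2tj$ of it, and take the first $j\ge0$ with $|B_{j+1}|\le\theta^{8t}|B_j|$. Declare $B_j$ a cloud and remove $B_{j+1}$.

Distinct clouds are at distance greater than $2t$, and together they contain at least $2^n\theta^{-8t}$ words. Since $\theta^{8tj}\le|B_j|\le\theta^{4tj}e^{3n/\theta}$, each cloud has size at most $e^{6n/\theta}\le2^{k-m+t}$. Merge the clouds greedily into bins of size at least $2^{k-m}$ and less than $2^{k-m+t+1}$. We obtain the required $2^m$ bins if $r\ge t+1+8t\log\theta$. With $y=4k/(k-m+t)\ge2$ we have $\theta\le9(y+r/t)$, so $r=t\lceil C\log y\rceil$ suffices for a large absolute constant $C$.
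\end{proof}

\section{Stable Words}\label{sec:stable}
In this section we attach a center to a large fraction of all words, in such a way that the center can be computed after any $t$ errors.

Fix $\epsilon\in(0,1)$, and let $C_\epsilon$ be a sufficiently large constant that depends only on $\epsilon$. Throughout Sections~\ref{sec:stable} and~\ref{sec:linear}, the positive integers $k,m,t,b,L$ satisfy
\begin{equation}\label{eq:par}
m\le(1-\epsilon)k,\qquad C_\epsilon+\log m\le b\le\frac{\epsilon m}2,\qquad D\triangleq C_\epsilon\, e^{162b/L}\,t\sqrt{\frac mk}\le L\le b.
\end{equation}
Here $b$ is a block length, and $L$ trades running time against redundancy. We set
$$K\triangleq2^b(160b)^L.$$
No attempt is made to optimize constants.

\subsection{Blocks and Their Centers}
By the Gilbert--Varshamov bound, there is a linear $[b,\ell]$ code $\cC$ with $\ell\ge(1-\epsilon/2)b$ and minimum distance at least $\delta b$, where $\delta=\delta(\epsilon)>0$. It can be found in time $2^{O(b)}$. We fix an information set of $\cC$.

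Put $M=\lceil m/\ell\rceil$. By \eqref{eq:par}, we have $2\le M\le2^{b-C_\epsilon}$ and $Mb\le\min\{k,3m\}$. Let $g$ be the largest odd integer not exceeding $k/(Mb)$, so that $g\ge k/(9m)$. Fix a rational $\rho=\rho(\epsilon)>0$ with $\rho^\delta\le e^{-323}$, and set
$$ \lambda\triangleq\frac1{\rho\sqrt g},\qquad \Delta\triangleq3\lambda t\,e^{162b/L},\qquad \nu\triangleq\frac{\min\{1,\lambda\}}{8Mb}. $$
For $C_\epsilon\ge540/\rho$ we have $\Delta\le D/60\le L/4$.

Divide the first $Mbg\le k$ positions of $\bx\in\Z_2^n$ into $M$ \emph{blocks}, each consisting of $b$ \emph{groups} of $g$ bits. Let $S_{j,i}(\bx)$ be the number of zeros minus the number of ones in group $i$ of block $j$. For each block we define a probability distribution on centers $\bz\in\Z_2^b$ by
$$ p_j(\bz\mid\bx)\triangleq\prod_{i=1}^b\frac1{1+\exp\big(-\lambda(-1)^{z_i}S_{j,i}(\bx)\big)}. $$
An error in block $j$ changes $\ln p_j(\bz\mid\bx)$ by at most $2\lambda$.

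For $\bc=(\bc_1,\dots,\bc_M)\in\cC^M$, let $\hat\bc\in\Z_2^n$ be obtained by repeating each bit $g$ times and appending zeros. Then
\begin{equation}\label{eq:equi}
p_j(\bz+\bc_j\mid\bx+\hat\bc)=p_j(\bz\mid\bx).
\end{equation}

\subsection{Candidates and Scores}
Fix a full binary tree of depth $\lceil\log M\rceil\le b$ whose leaves are the blocks.

\begin{defn}
A \emph{candidate} at leaf $j$ is a pair $\alpha=(\bz,a)\in\Z_2^b\times[K]$, and its \emph{label} is $\bar\alpha=(j,\bz+\cC,a)$. A candidate at an internal node is a pair $\alpha=(\alpha_0,\alpha_1)$ of candidates at the two children, with label $\bar\alpha=(\bar\alpha_0,\bar\alpha_1)$. A \emph{seed} consists of a real number $X(\bar\alpha)$ for each label at an internal node and a real number $G(\bar\alpha)$ for each label at the root.
\end{defn}

The index $a$ only provides $K$ copies of each center. A root candidate $\alpha$ specifies a center for every block, that is, a vector $\bz(\alpha)\in\Z_2^{Mb}$. Lists will be thinned by means of the functions
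$$ \omega(h)\triangleq\max\{1,e^{-h/L}\},\qquad
\phi(h)\triangleq\begin{cases}0,&h\ge0,\\ (1-\frac1L)h+1-e^{-h/L},&h\le0.\end{cases} $$
The function $\phi$ is continuous and nonpositive, and $0\le\phi'(h)\le1+\omega(h)/L$ for $h\neq0$.

\begin{defn}
Fix a seed. An \emph{evaluation} at $\bx$ assigns to every candidate a \emph{score} $s_\alpha$ and a \emph{cost} $\Gamma_\alpha$, and to every root candidate a \emph{final score} $T_\alpha$, according to
\begin{align*}
&s_\alpha\approx\ln p_j(\bz\mid\bx),\qquad \Gamma_\alpha=-s_\alpha &&\text{at leaf } j,\\
&h_\alpha\approx s_{\alpha_0}+s_{\alpha_1}+X(\bar\alpha),\qquad s_\alpha\approx\phi(h_\alpha),\qquad \Gamma_\alpha\approx\omega(h_\alpha)+\max\{\Gamma_{\alpha_0},\Gamma_{\alpha_1}\}&&\text{at internal nodes},\\
&T_\alpha\approx s_\alpha+G(\bar\alpha)&&\text{at the root}.
\end{align*}
Here $\approx$ allows an additive error of at most $\nu$. The evaluation is \emph{exact} if there are no such errors.
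\end{defn}

For a rational seed, the \emph{computed} evaluation is the one produced by fixed deterministic routines of accuracy $\nu/2$, where the routine for a leaf reads only the integers $(-1)^{z_i}S_{j,i}(\bx)$. Costs do not decrease toward the root. Hence the candidates of cost at most $\gamma$ can be listed from the leaves upward, by examining at each node all pairs from the lists of its children. This takes time $\poly(k,K)$ if $\gamma\le80b$ and no list has more than $K^3$ entries.

The cost bounds the sensitivity of a candidate to errors, wherever they occur.

\begin{lemma}\label{lem:lip}
Consider two evaluations with the same seed at words $\bx,\bx'$ with $d(\bx,\bx')\le t$, and mark the second by primes. Let $10b\le\gamma\le80b$. If $\Gamma_\alpha\le\gamma$, then $\Gamma'_\alpha\le2\gamma$. If in addition $\alpha$ is a root candidate, then $|T_\alpha-T'_\alpha|\le\Delta$.
\end{lemma}
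\begin{proof}
The candidate $\alpha$ has one component at each node $v$ of its subtree, and we index the components by these nodes. Along every path from the node of $\alpha$ down to a leaf $j$,
\begin{equation}\label{eq:path}
-s_j+\sum_v\omega(h_v)\le\gamma+b\nu,\qquad\text{and hence}\qquad\sum_v\omega(h_v)\le\gamma+1\le81b.
\end{equation}
Let $W_v$ be the largest sum of the values $\omega(h)$ along a path from $v$ down to a leaf. Let $\sigma_v=2\lambda t_v+4\nu n_v$, where $t_v$ counts the differences between $\bx$ and $\bx'$ in the blocks of the subtree of $v$, and $n_v$ counts the nodes of this subtree. As $n_v<2M$, we have $\sigma_v+2\nu\le3\lambda t$. We prove by induction that
\begin{equation}\label{eq:ind}
|s_v-s_v'|\le\sigma_v\,e^{2W_v/L}.
\end{equation}
This holds at the leaves, where $W_v=0$. At an internal node with children $v_0,v_1$, the induction hypothesis and \eqref{eq:path} give
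$$ |h_v-h'_v|\le(\sigma_v-2\nu)\,e^{2\max\{W_{v_0},W_{v_1}\}/L}\le\Delta\le L/4. $$
Between $h_v$ and $h_v'$ we therefore have $\omega\le e^{1/4}\omega(h_v)\le1.3\,\omega(h_v)$. On this interval the slope of $\phi$ is at most $e^{2\omega(h_v)/L}$. Adding the error $2\nu$ in the two scores proves \eqref{eq:ind}.

At the root, \eqref{eq:ind} gives $|T_\alpha-T'_\alpha|\le3\lambda t\,e^{162b/L}=\Delta$. Finally, we have shown that $|s_j-s_j'|\le\Delta\le b/4$ and $\omega(h'_v)\le1.3\,\omega(h_v)$. By \eqref{eq:path},
$$ \Gamma'_\alpha\le\gamma+2b\nu+b/4+0.3(\gamma+1)\le2\gamma. \qedhere $$
\end{proof}

\begin{defn}\label{def:stable}
For a rational seed, a word $\bx$ is \emph{stable} if its computed evaluation has the following properties.
\begin{enumerate}
\item At each node, at most $K^3$ candidates have cost at most $80b$.
\item Some root candidate $\alpha$ with $\Gamma_\alpha\le20b$ satisfies $T_\alpha>T_\beta+2\Delta$ for all other root candidates $\beta$ with $\Gamma_\beta\le80b$.
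\end{enumerate}
We call $\alpha$ the \emph{winner} of $\bx$.
\end{defn}

Stability can be tested in time $\poly(k,K)$, by building the lists and rejecting as soon as one is too long.

\begin{lemma}\label{lem:decode}
Let $\bx$ be stable with winner $\alpha$.
\begin{enumerate}
\item From any $\by$ with $d(\bx,\by)\le t$, one can compute $\alpha$ in time $\poly(k,K)$.
\item For every $\bc\in\cC^M$, the word $\bx+\hat\bc$ is stable, and its winner has center $\bz(\alpha)+\bc$.
\end{enumerate}
\end{lemma}
\begin{proof}
List the candidates of cost at most $40b$ at $\by$, and output the root candidate with the largest final score $T'$. By Lemma~\ref{lem:lip}, every listed candidate has cost at most $80b$ at $\bx$, so the lists have at most $K^3$ entries. By the same lemma, $\alpha$ is listed, and every other listed root candidate $\beta$ satisfies
$$T'_\beta\le T_\beta+\Delta<T_\alpha-\Delta\le T'_\alpha.$$
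For the second statement, adding $\bc$ to the centers permutes the candidates and preserves their labels. By \eqref{eq:equi} and the choice of the leaf routine, it carries the computed evaluation at $\bx$ to the one at $\bx+\hat\bc$.
\end{proof}

\subsection{The Number of Stable Words}
Put $H=L\ln(160b)$ and
$$ \kappa\triangleq\int_{-H}^\infty e^{\phi(h)-h}\,dh=1+L\big(1-e^{1-160b}\big). $$
In the \emph{ideal seed}, all the variables $X(\bar\alpha)+\ln(\kappa K)$ and $e^{-G(\bar\alpha)}$ are independent and exponentially distributed with mean one.

\begin{lemma}\label{lem:ideal}
For a uniformly random word $\bx$ and the ideal seed, the exact evaluation has both of the following properties with probability at least $0.9e^{-4\Delta}$.
\begin{enumerate}
\item At each node, at most $K^3$ candidates have cost at most $160b$.
\item Some root candidate $\alpha$ with $\Gamma_\alpha\le10b$ satisfies $T_\alpha>T_\beta+4\Delta$ for all other root candidates $\beta$ with $\Gamma_\beta\le160b$.
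\end{enumerate}
\end{lemma}
\begin{proof}
In this proof, $o(1)$ denotes a quantity that tends to zero uniformly as $C_\epsilon\to\infty$. For example, $2^{-b}$ and $M/K$ are $o(1)$. Call a candidate \emph{alive} if all its leaf scores are at least $-160b$ and all its values $h$ are at least $-H$. Every candidate of cost at most $160b$ is alive.

\emph{Step 1: Alive candidates have distinct labels.} Each $S_{j,i}$ is a sum of $g$ independent signs. It is odd and takes each value with probability at most $g^{-1/2}$. Thus
$$\Ex\, e^{-\lambda|S_{j,i}|}\le \frac{1}{\sqrt g\,\sinh\lambda}\le\rho.$$
If two alive centers $\bz,\bz'$ of block $j$ differ by a nonzero codeword of $\cC$, then
$$ e^{-320b}\le p_j(\bz\mid\bx)\,p_j(\bz'\mid\bx)\le\prod_{i:\,z_i\ne z_i'}e^{-\lambda|S_{j,i}|}. $$
By Markov's inequality and a union bound over blocks and codewords, this happens with probability at most $M2^be^{320b}\rho^{\delta b}\le(4e^{-3})^b=o(1)$. Fix a word $\bx$ for which it does not happen. Then distinct candidates with alive leaves have distinct labels, and so they receive independent seed values.

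\emph{Step 2: The total weight is close to one.} For a node $v$, let $Z_v=K^{-1}\sum e^{s_\alpha}$, where the sum is over its alive candidates. At a leaf, $1-2^be^{-160b}\le Z_v\le1$.

Let $v$ be internal, and condition on the seed values strictly below $v$. Consider a pair $\alpha$ of alive candidates whose scores sum to $\sigma\le0$. Then $h_\alpha$ has density $e^{\sigma-h}/(\kappa K)$ on $[\sigma-\ln(\kappa K),\infty)$. This interval contains $[-H,\infty)$, because $\kappa K\ge e^H$. Let $\psi(h)=e^{\phi(h)-h}/\kappa$, a probability density on $[-H,\infty)$. For every bounded measurable $F$,
\begin{equation}\label{eq:tilt}
\Ex\big[e^{s_\alpha}F(h_\alpha)\,\mathbf 1\{h_\alpha\ge-H\}\big]=\frac{e^\sigma}K\int_{-H}^\infty F(h)\psi(h)\,dh.
\end{equation}
Conditionally, $Z_v$ is thus a sum of independent variables in $[0,1/K]$ with total mean $Z_{v_0}Z_{v_1}$. Its conditional variance is at most $Z_{v_0}Z_{v_1}/K$. Since $Z_{v_0}$ and $Z_{v_1}$ are independent,
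$$ \Ex Z_v=\Ex Z_{v_0}\,\Ex Z_{v_1}\le1,\qquad \Ex Z_v^2\le\Ex Z_{v_0}^2\,\Ex Z_{v_1}^2+1/K. $$
For the value $Z$ at the root, induction gives $\Ex Z=1-o(1)$ and $\Ex Z^2\le(1+1/K)^M=1+o(1)$. By Chebyshev's inequality, $Z\ge1/2$ with probability $1-o(1)$.

\emph{Step 3: The lists are short.} The pair above is alive with probability $e^{\sigma+H}/(\kappa K)\le e^\sigma$. So the expected number of alive candidates at $v$ is at most $K^2\,\Ex[Z_{v_0}Z_{v_1}]\le K^2$. A leaf has $2^bK\le K^2$ candidates. Hence property 1) fails with probability at most $M/K=o(1)$.

\emph{Step 4: Costly candidates have little weight.} Let $Z^\circ$ be the contribution to $Z$ of the candidates of cost greater than $10b$. For each root candidate with alive leaves, apply \eqref{eq:tilt} at all $M-1$ internal nodes, starting at the root. The resulting factor $K^{-M}$ cancels against the sum over the indices $a$. We obtain
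\begin{equation}\label{eq:planted}
\Ex Z^\circ\le\Pr\Big[\max_j\Big(-\ln p_j(\bz_j\mid\bx)+\sum_{v\text{ above }j}\omega(h_v)\Big)>10b\Big],
\end{equation}
where on the right the $\bz_j\sim p_j(\cdot\mid\bx)$ and the $h_v\sim\psi$ are all independent.

For $h<0$ we have $e^{\phi(h)-h}=\omega e^{1-\omega}$ and $|dh|=L\,d\omega/\omega$. So, given $h_v<0$, the variable $\omega(h_v)-1$ is exponential with mean one, conditioned to be at most $160b-1$. It follows that $\Ex\, e^{\omega(h_v)/2}\le2\sqrt e<4$. Also $\Ex\, p_j(\bz_j\mid\bx)^{-1/2}\le2^{b/2}$ by the Cauchy--Schwarz inequality. A path has at most $b$ internal nodes, so Markov's inequality bounds \eqref{eq:planted} by
$$M\,2^{b/2}\,4^b\,e^{-5b}=o(1).$$
Hence $Z^\circ\le0.01$ with probability $1-o(1)$.

\emph{Step 5: The race at the root.} Condition on $\bx$ and $X$, and put $w_\alpha=e^{s_\alpha}$. For the alive root candidates, the variables $e^{-T_\alpha}$ are independent and exponential with rates $w_\alpha$. The probability that $T_\alpha$ exceeds the final scores of all other alive candidates by more than $4\Delta$ is therefore
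$$ \frac{w_\alpha}{w_\alpha+e^{4\Delta}\sum_{\beta\ne\alpha}w_\beta}\ge e^{-4\Delta}\frac{w_\alpha}{KZ}. $$
These events are disjoint. Summing over the candidates of cost at most $10b$ shows that property 2) has conditional probability at least $e^{-4\Delta}(1-Z^\circ/Z)$. This is at least $0.98e^{-4\Delta}$ on the good events of Steps 1--4, which together have probability $1-o(1)$.
\end{proof}

The ideal seed has no short description. However, the stability test reads only $\poly(k,K)$ of its values, so limited independence and finite precision suffice.

\begin{lemma}\label{lem:seed}
There is a rational seed, with description length and time per value $\poly(k,K)$, for which at least a fraction $0.6e^{-4\Delta}$ of all words is stable. A randomized algorithm finds such a seed in time $\poly(k,K)$, with failure probability at most $2^{-k-1}$.
\end{lemma}
The proof is given in Appendix~\ref{app:seed}.

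\section{Linear Functions}\label{sec:linear}
We now build a code for the projection onto $m'=M\ell$ bits, where $m\le m'\le k$. Fix a seed as in Lemma~\ref{lem:seed}, and put
$$ r\triangleq\lceil0.9+6\Delta\rceil\le1+60\Delta\le1+D. $$
Then at least a fraction $1.1\cdot2^{-r}$ of all words of length $n=k+r$ is stable.

Let $I$ be the set of the $m'$ groups that correspond to information positions of $\cC$. Let $\mathcal R$ be the set of words in which the first bit of every group in $I$ is zero. Each orbit $\{\bx+\hat\bc:\bc\in\cC^M\}$ meets $\mathcal R$ exactly once. By Lemma~\ref{lem:decode}, the stable words thus have density at least $1.1\cdot2^{-r}$ in $\mathcal R$ as well. We need to index them efficiently.

\begin{lemma}\label{lem:index}
There is an injection $\iota$ from $\Z_2^{k-m'}$ into the stable words of $\mathcal R$ that can be computed and inverted in time $\poly(k,K)$. A randomized algorithm finds it in the same time, with failure probability at most $2^{-k-1}$.
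\end{lemma}
\begin{proof}
Identify $\mathcal R$ with $\Z_2^{n'}$, where $n'=k-m'+r$, and let $w=r+\lceil\log(1000n)\rceil$. Then $2^w=\poly(k,K)$. If $w\ge n'$, we list all of $\mathcal R$. Otherwise, choose a uniformly random table $\pi:\Z_2^w\to\Z_2^{n'-w}$. The sets
$$ P_{\boldsymbol v}=\{(\boldsymbol a,\boldsymbol v+\pi(\boldsymbol a)):\boldsymbol a\in\Z_2^w\},\qquad\boldsymbol v\in\Z_2^{n'-w}, $$
partition $\mathcal R$. The number of stable words in $P_{\boldsymbol v}$ is a sum of independent indicators with mean at least $1.1\cdot2^{w-r}$. By the Chernoff bound, it is less than $2^{w-r}$ with probability at most $\exp(-2^{w-r}/220)\le e^{-4n}$. So, except with probability $2^ne^{-4n}\le2^{-k-1}$, every $P_{\boldsymbol v}$ contains at least $2^{w-r}$ stable words.

Read the argument of $\iota$ as a pair $(\boldsymbol v,i)$ with $i\in[2^{w-r}]$, and map it to the $i$th stable word of $P_{\boldsymbol v}$. Both $\iota$ and its inverse need at most $2^w$ stability tests.
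\end{proof}

\begin{construction}\label{con}
Split the message as $\bu=(\bu_1,\bu_2)\in\Z_2^{m'}\times\Z_2^{k-m'}$. Compute the winner $\alpha$ of $\iota(\bu_2)$, and let $\bc\in\cC^M$ be the unique word such that $\bz(\alpha)+\bc$ equals $\bu_1$ on $I$. Define
$$ \Enc(\bu)=\iota(\bu_2)+\hat\bc. $$
\end{construction}

\begin{thm}\label{thm:main}
For every $\epsilon\in(0,1)$ there is a constant $C_\epsilon$ such that the following holds for all parameters satisfying \eqref{eq:par}. Every linear function of rank $m$ on $\Z_2^k$ has an FCC for $t$ errors with redundancy
$$ r\le1+C_\epsilon\,e^{162b/L}\,t\sqrt{m/k}. $$
Encoding, decoding the function value after at most $t$ errors, and reading the whole message from an error-free codeword all take deterministic time $\poly(k,2^b,b^L)$. A randomized algorithm outputs a description of the code in the same time, with failure probability at most $2^{-k}$.
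\end{thm}
\begin{proof}
After a change of basis, the function is determined by $\bu_1$. We use Construction~\ref{con}. By the second part of Lemma~\ref{lem:decode}, $\Enc(\bu)$ is stable, and the center of its winner equals $\bu_1$ on $I$. By the first part, this winner can be computed after any $t$ errors.

An error-free codeword also determines the representative $\iota(\bu_2)$ of its orbit in $\mathcal R$, and thus $\bu_2$. In particular, $\Enc$ is injective. The bounds on the time and on the failure probability follow from Lemmas~\ref{lem:decode}, \ref{lem:seed} and~\ref{lem:index}.
\end{proof}

Two choices of $L$ are of particular interest.

\begin{corollary}\label{cor:fast}
Fix $\epsilon\in(0,1)$ and $\eta\in(0,\frac12)$, and let $k$ be large. Suppose that $\log k\le m\le(1-\epsilon)k$ and $\tau\triangleq t\sqrt{m/k}\le\sqrt{\log k}$. Then every linear function of rank $m$ has FCCs with
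\begin{enumerate}
\item redundancy at most $1+O_\epsilon(\tau)$ and running time $k^{O(\log\log k)}$;
\item redundancy at most $1+O_\epsilon(\tau(\log k)^\eta)$ and running time $k^{O(1/\eta)}$.
\end{enumerate}
\end{corollary}
\begin{proof}
Take $b=\lceil2\log k\rceil$, and replace $m$ by $\max\{m,\lceil2b/\epsilon\rceil\}$. This changes $\tau$ by at most a constant factor. Choose $L=b$ in the first case. In the second case choose $L=\lceil162b/(\eta\ln\log k)\rceil$, so that $e^{162b/L}\le(\log k)^\eta$ and $b^L=k^{O(1/\eta)}$. In both cases \eqref{eq:par} holds for large $k$.
\end{proof}

Since the redundancy is an integer, it equals one whenever the term $O_\epsilon(\cdot)$ is below one. For fixed $t$ and any fixed $\eta>0$, a single redundant bit therefore protects $k/(\log k)^{\eta}$ message bits in polynomial time. In time $k^{O(\log\log k)}$ it protects $\Omega(k/t^2)$ bits, which is optimal up to a constant factor by Lemma~\ref{lem:lower}.

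\section{Balanced Functions and the Hamming Weight}\label{sec:balanced}
Construction~\ref{con} also covers the range in which Lemma~\ref{lem:grow} is not tight.

\begin{thm}\label{thm:order}
For all $1\le m,t\le k$ and every balanced function $f$ on $\Z_2^k$ with $2^m$ values,
$$ r_f^*(k,t)=\Theta\big(1+\Psi(k,m,t)\big), $$
with absolute implied constants. The upper bound holds for every function with at most $2^m$ values.
\end{thm}
\begin{proof}
The lower bound is Lemma~\ref{lem:lower}. Let $c_0>0$ be a small absolute constant. If $m+t\ge c_0k$, then $\sqrt{m/k}+t/k\ge c_0$, and Lemma~\ref{lem:grow} gives the upper bound.

Otherwise, let $C=e^{162}C_{1/2}$. Let $b$ be the least integer with $b\ge\max\{m,4C^2t^2/k\}$ and $b\ge C_{1/2}+\log(4b)$. Then $b=O(m+t^2/k)$, so $4b\le k/2$ if $c_0$ is small. Now \eqref{eq:par} holds with $\epsilon=\frac12$, with $L=b$, and with $4b$ in place of $m$. Theorem~\ref{thm:main} gives
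$$ r(k,m,t)\le r(k,4b,t)\le1+2Ct\sqrt{b/k}=1+O\big(t\sqrt{m/k}+t^2/k\big). $$
The last statement follows from Lemma~\ref{lem:reduce}.
\end{proof}

For $m=1$, the theorem shows that bounded redundancy requires $k=\Omega(t^2)$. The redundancy thresholds of \cite{rajput} are thus quadratic in $t$, which was left open there.

The reduction in Lemma~\ref{lem:reduce} is efficient whenever the pieces of the classes can be indexed efficiently. We give one example.

\begin{corollary}
For large $k$ and $t\le\sqrt k/\log k$, the Hamming weight function has an FCC with at most two redundant bits and polynomial-time encoding and decoding.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:reduce} with $m=\lceil\log(k+1)\rceil$. The class sizes are binomial coefficients, and enumerative coding \cite{coverenum} ranks the words of each class in polynomial time. The resulting projection has $\tau=O(1/\sqrt{\log k})$, so Corollary~\ref{cor:fast} with $\eta=\frac14$ protects it with one redundant bit.
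\end{proof}

\section{Conclusion}\label{sec:conclusion}
When the encoder is unrestricted and the attribute has at most $2^{(1-\epsilon)k}$ values, protection costs a constant number of bits per error. We determined the order of the optimal redundancy for all balanced functions with $2^m$ values, and gave encoders and decoders that attain it or come close to it.

Several questions remain open. For $m=\Theta(k)$, we reach redundancy $O(t)$ only in time $k^{O(\log\log k)}$, and polynomial time costs a factor $(\log k)^\eta$. The running time grows at least exponentially in $t\sqrt{m/k}$, so the construction is not efficient for a constant fraction of errors. The code is chosen at random, the constants are far too large for practical use, and the leading constant in Theorem~\ref{thm:order} is not determined. Finally, we have no efficient counterpart of Lemma~\ref{lem:grow} for insertions and deletions.

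\appendices
\section{Proof of Lemma~\ref{lem:seed}}\label{app:seed}
\begin{proof}
We modify the ideal seed in three steps, and track the probability that a uniformly random word is stable.

First, round every seed value to a rational grid, with error at most $\nu/2$. The computed evaluation for the rounded seed is an evaluation for the ideal seed. We compare it with the exact one by Lemma~\ref{lem:lip}, with $\bx'=\bx$. Exact cost at most $10b$ implies computed cost at most $20b$. Computed cost at most $80b$ implies exact cost at most $160b$. In both cases the final scores differ by at most $\Delta$. Hence the event in Lemma~\ref{lem:ideal} implies stability, which therefore has probability at least $0.9e^{-4\Delta}$.

Second, replace the two rounded distributions by distributions within total variation distance $K^{-9}$ that can be sampled from a fixed number $\poly(k,K)$ of fair bits in time $\poly(k,K)$. This is done by discarding the tails beyond $\pm O(\log K)$ and tabulating the remaining probabilities. The stability test reads at most $K^6$ values of $X$ at each of the $M-1$ internal nodes and at most $K^3$ values of $G$, so at most $K^7$ values in all. Its acceptance probability thus changes by at most $K^{-2}$. Since $e^{4\Delta}\le e^L\le K$, it remains at least $0.8e^{-4\Delta}$.

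Third, make the bit strings for the different seed values only $K^7$-wise independent. To do so, evaluate a random polynomial of degree less than $K^7$ over a binary field that is large enough to name all seed values and to supply their bits. The extension degree of this field is $\poly(k,K)$. An adaptive algorithm with at most $K^7$ queries sees the same distribution as under full independence, so the acceptance probability is unchanged.

The fraction of stable words is at most one and has mean at least $0.8e^{-4\Delta}$. It is therefore at least $0.7e^{-4\Delta}$ with probability at least $0.1e^{-4\Delta}$ over the seed. Draw $O(kK)$ seeds, estimate each fraction to within $0.05e^{-4\Delta}$ by testing $\poly(k,K)$ random words, and keep the seed with the largest estimate. By Hoeffding's inequality, its fraction is at least $0.6e^{-4\Delta}$, except with probability at most $2^{-k-1}$.
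\end{proof}

\end{document}
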